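# Short proofs of the density bounds for multiplicative complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be infinite sets of positive integers such that every positive integer is a product $ab$ with $a\in A$ and $b\in B$. Kocsis, Matolcsi, Sándor and Tőtős proved that $A(x)B(x)/x\to\infty$. They deduced this from the sharp inequality
$$\liminf_{x\to\infty}\frac{\max\{A(x),B(x)\}\,\log\min\{A(x),B(x)\}}{x}>\frac12 .$$
We prove the first statement in a few lines from Euler's product. We prove the second in about a page from the prime number theorem and Mertens' first theorem, without sieve asymptotics or the Buchstab function. The proof also gives an explicit and optimal gap above $1/2$.

## 1. Introduction

For $S\subseteq\mathbb Z^+$ and real $t$, write $S(t)=|S\cap[1,t]|$. The letter $p$ denotes a prime, and $x$ a positive integer. Sets $A,B\subseteq\mathbb Z^+$ are *multiplicative complements* if every positive integer equals $ab$ for some $a\in A$ and $b\in B$. Put
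$$M=M(x)=\max\{A(x),B(x)\},\qquad m=m(x)=\min\{A(x),B(x)\},$$
$$L(A,B)=\liminf_{x\to\infty}\frac{M\log m}{x}.$$

**Theorem 1.** *If $A,B$ are infinite multiplicative complements, then $A(x)B(x)/x\to\infty$.*

**Theorem 2.** *If $A,B$ are infinite multiplicative complements, then $L(A,B)>1/2$. More precisely, $L(A,B)=\infty$ if $A\cup B=\mathbb Z^+$, and*
$$L(A,B)\ge\frac12+\frac1{2q}\qquad\text{for every positive integer } q\notin A\cup B. \tag{1}$$

### Previous results

The inequality $L(A,B)>1/2$ is due to Kocsis, Matolcsi, Sándor and Tőtős [5, Theorem 4]. They derive Theorem 1 from it [5, Corollary 5], using $m/\log m\to\infty$. Their earlier construction [4] shows that $1/2$ cannot be replaced by a larger absolute constant.

The proof in [5] is the only earlier one I know of either statement. It treats three ranges of $m$ separately. Besides the prime number theorem and Mertens' product formula, it relies on:

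* the theorem of Pach and Sándor [6, Theorem 4] that $\liminf S(x)\log x/x>1$ for every multiplicative basis $S$ of order two;
* Warlimont's uniform asymptotic formula for the number of integers without small prime factors (quoted in [5, Section 2]);
* the fact that the Buchstab function $\omega(u)$, which is defined by a delay differential equation, satisfies $\inf_{u\ge2+\mu}\omega(u)>1/2$ for every $\mu>0$.

### What is new

None of these three results is invoked here.

* Section 2 proves Theorem 1 directly, by one counting inequality.
* Section 3 proves Theorem 2, independently of Section 2. A short induction gives the constant $1/2$. A single missing integer $q$ then gives strict inequality in all ranges, in the explicit form (1).

Section 4 is a supplement and is not needed for either proof. It shows that (1) is optimal for every possible $q$, and that Theorem 2 itself implies the lower bound in the prime number theorem.

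The only outside results used for Theorem 2 are the prime number theorem and Mertens' first theorem [2, Chapter XXII]:
$$\pi(t)\sim\frac t{\log t},\qquad \theta(t):=\sum_{p\le t}\log p\sim t,\qquad \sum_{p\le t}\frac{\log p}{p}=\log t+O(1)\quad(t\ge1).$$

Three ideas in Section 3 are borrowed. Weighting integers by their logarithms goes back to Chebyshev, and Hildebrand [3] used it inductively for smooth numbers. Pach and Sándor [6] multiply primes by an integer missing from a basis; we apply this to more general integers. Choosing one prime factor from each element of $B$ appears in [5], in the treatment of finite $B$.

## 2. Proof of Theorem 1

Fix $\varepsilon>0$, and choose $Q$ with $\delta:=\varphi(Q)/Q\le\varepsilon^3$. This is possible because $\prod_{p\le N}(1-1/p)^{-1}\ge\sum_{n\le N}1/n\to\infty$. Let $F(t)$ count the positive integers up to $t$ that are coprime to $Q$. By periodicity, $F(t)\sim\delta t$.

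Put $\alpha=A(x)$ and $\beta=B(x)$. Then $\alpha,\beta\to\infty$, and trivially $x\le\alpha\beta$. So whenever $ab\le x$, we have
$$a\le\varepsilon\alpha,\qquad\text{or}\qquad b\le\varepsilon\beta,\qquad\text{or}\qquad \bigl(a\le\alpha/\varepsilon\ \text{ and }\ b\le\beta/\varepsilon\bigr).$$
Every $n\le x$ coprime to $Q$ is a product $ab$ with $a\in A$ and $b\in B$ both coprime to $Q$. Hence
$$F(x)\le \beta F(\varepsilon\alpha)+\alpha F(\varepsilon\beta)+F(\alpha/\varepsilon)F(\beta/\varepsilon).$$
Dividing by $\delta\alpha\beta$ gives
$$\limsup_{x\to\infty}\frac{x}{A(x)B(x)}\le2\varepsilon+\frac{\delta}{\varepsilon^2}\le3\varepsilon .$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 3. Proof of Theorem 2

**Lemma.** *Let $0<\varepsilon<1$, and let $y$ be sufficiently large in terms of $\varepsilon$. Let $P$ be any set of at most $y/\log^2y$ primes, and let $R$ be the set of positive integers with no prime factor in $P$. Then*
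$$R(t)\ge ct\quad\text{for all real }t\ge y,\qquad\text{where } c=\frac{1-\varepsilon}{2\log y}.$$

*Proof.* Error terms refer to $y\to\infty$ and are uniform in $P$ and in $t\ge y$. Since $(\log u)/u$ decreases for $u\ge e$, Mertens' theorem and the prime number theorem give
$$\sum_{\substack{p\le t/y\\ p\notin P}}\frac{\log p}{p}\ \ge\ \sum_{p\le t/y}\frac{\log p}{p}-\sum_{p\le y}\frac{\log p}{p}-|P|\frac{\log y}{y}\ \ge\ \log t-2\log y-O(1), \tag{2}$$
$$\sum_{\substack{t/y<p\le t\\ p\notin P}}\log p\ \ge\ \theta(t)-\theta(t/y)-|P|\log t\ \ge\ (1-o(1))\,t. \tag{3}$$
In (3) we used $\theta(t/y)=O(t/y)$ and $|P|\log t\le t|P|(\log y)/y\le t/\log y$.

For $p\notin P$, exactly $R(t/p)$ elements of $R\cap[1,t]$ are divisible by $p$. Therefore
$$R(t)\log t\ \ge\ \sum_{\substack{n\le t\\ n\in R}}\ \sum_{p\mid n}\log p\ =\ \sum_{\substack{p\le t\\ p\notin P}}R(t/p)\log p. \tag{4}$$

Now induct on $\lfloor t\rfloor$. If $p\le t/y$, then $y\le t/p\le t-1$, so $R(t/p)\ge ct/p$ by the induction hypothesis. (For $t<2y$ there is no such $p$, so no separate base case is needed.) If $t/y<p\le t$, then $R(t/p)\ge1$ because $1\in R$. Inserting these bounds in (4) and using (2) and (3), we get
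$$R(t)\log t\ \ge\ ct\bigl(\log t-2\log y-O(1)\bigr)+(1-o(1))\,t\ =\ ct\log t+(\varepsilon-o(1))\,t .$$
The last term is positive once $y$ exceeds a bound depending only on $\varepsilon$. This completes the induction. ∎

**Proof of Theorem 2.** Both sets are infinite, so $m\to\infty$ as $x\to\infty$. If $A\cup B=\mathbb Z^+$, then $M\ge x/2$ and $L(A,B)=\infty$. Otherwise fix $q\notin A\cup B$ and $0<\varepsilon<1$, and let $x$ be large.

Suppose that $T$ is a set of positive integers coprime to $q$ with the following property:

> $(*)$ If $r\in T$, $a\in A$, $b\in B$, $ab\le x$ and $ab\in\{r,qr\}$, then $r\mid a$ or $r\mid b$.

Then every $r\in T$ with $r\le x$ lies in $A\cup B$. If moreover $r\le x/q$, then the two factors in a representation of $qr$ are $dr$ and $q/d$ for some $d\mid q$. Here $d>1$, because $q\notin A\cup B$. This gives a second element $dr\le x$ of $A\cup B$. All these elements are distinct, since the number $dr$ determines $d=\gcd(dr,q)$ and hence $r$. Thus
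$$M+m\ \ge\ T(x)+T(x/q). \tag{5}$$

Put $y=m\log^3m$, so that $\log y\sim\log m$. We choose $T$ according to the size of $y$.

*Case 1: $y>x/q$.* The set of primes not dividing $q$ satisfies $(*)$. By (5) and the prime number theorem,
$$2M\ \ge\ M+m\ \ge\ \Bigl(1+\frac1q-o(1)\Bigr)\frac{x}{\log x}.$$
Also $\log m\ge(1-o(1))\log x$, because $y>x/q$.

*Case 2: $y\le x/q$.* By symmetry, assume that $B(x)=m$ for this $x$. From each $b\in B\cap[1,x]$ that has a prime factor not dividing $q$, choose one such factor. Let $P$ consist of the chosen primes and the prime factors of $q$. Then $|P|\le m+q\le y/\log^2y$ for large $x$.

Let $R$ be as in the Lemma. Its elements are coprime to $q$, and it satisfies $(*)$. Indeed, in $(*)$ we have $b\le x$ and $b\mid qr$. If $b$ had a prime factor not dividing $q$, then the chosen one would divide $r$, contrary to $r\in R$. So $b$ is coprime to $r$, and $r\mid a$.

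By (5) and the Lemma, applied at $t=x$ and $t=x/q$,
$$M+m\ \ge\ (1-\varepsilon)\Bigl(1+\frac1q\Bigr)\frac{x}{2\log y}.$$
The term $m$ on the left is negligible, since $m\le x/\log^3m=o(x/\log m)$.

In both cases we obtain
$$\frac{M\log m}{x}\ \ge\ \frac{1-\varepsilon}{2}\Bigl(1+\frac1q\Bigr)-o(1).$$
Letting $x\to\infty$ and then $\varepsilon\to0$ proves (1). ∎

## 4. Supplement: the bound is optimal

The set $A\cup B$ always contains $1$ and all primes, so the integer $q$ in (1) is composite. The following construction adapts those of [4] and [6], which rest on a factorization argument of Erdős [1].

**Proposition.** *For every composite $q$, the infimum of $L(A,B)$ over all infinite multiplicative complements with $q\notin A\cup B$ equals $\frac12+\frac1{2q}$.*

*Proof.* Take integers $x_0=N>q$ and $x_i\ge x_{i-1}^{12}$ for $i\ge1$. Call the intervals $(x_i^{3/4},x_i]$, $i\ge1$, *blocks*. Put every positive integer outside the blocks, except $q$, into both $A$ and $B$. In each block $I=(x^{3/4},x]$, proceed as follows.

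1. Divide the elements of $I$ of the form $p$ or $qp$ as evenly as possible between $A$ and $B$.
2. Add to both sets every element of $I$ of the form $dp$ with $p\le x/N$ and $d\le\sqrt{x/p}$.

Both sets are infinite and omit $q$, and their union contains every prime. For $x=x_i$ with $i\ge1$, all integers in $(x^{1/12},x^{3/4}]$ lie in $A\cap B$.

We show by induction that every $n$ has a representation $n=ab$. Outside the blocks this is clear, since $1\in A\cap B$ and $q$ is a product of two smaller integers. So let $n$ lie in a block $(x^{3/4},x]$.

Suppose first that $n$ has no prime factor above $x^{2/3}$. Then $n$ has a divisor $u\in[x^{1/3},x^{2/3}]$. To see this, take a prime factor in that range if there is one. Otherwise multiply prime factors of $n$ until the product first reaches $x^{1/3}$. Both $u$ and $n/u$ lie in $(x^{1/12},x^{2/3}]$, and hence in $A\cap B$.

Now suppose that $n=up$ with $p>x^{2/3}$. If $u\in A\cap B$, we are done because $p\in A\cup B$. If $u=q$, then $n\in A\cup B$ by rule 1. Otherwise $u$ lies in a block, so $u>N$ and $p\le x/N$. By induction $u=ab$ with $a\in A$ and $b\in B$. Say $a\le b$, the other case being symmetric. Then $a\le\sqrt{x/p}$. So $ap\in A\cap B$, either by rule 2 or because $ap\in(x^{2/3},x^{3/4}]$. Thus $n=(ap)b$ is a representation.

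Finally, Chebyshev's bound $\pi(z)=O(z/\log z)$ and partial summation give $\sum_{p\le z}p^{-1/2}=O(\sqrt z/\log z)$. For $x=x_i$, rule 2 adds at most $\sum_{p\le x/N}\sqrt{x/p}$ elements to $I$, and $x/N\ge\sqrt x$. Hence
$$M(x)\ \le\ \frac{\pi(x)+\pi(x/q)}2+O\Bigl(x^{3/4}+\frac{x}{\sqrt N\log x}\Bigr), \tag{6}$$
with an absolute implied constant. Since $\log m\le\log x$, we get $L(A,B)\le\frac12+\frac1{2q}+O(N^{-1/2})$. As $N$ is arbitrary, this and (1) prove the proposition. ∎

**Remark (the role of the prime number theorem).** Carry out the same construction without omitting any integer $q$, and without the numbers $qp$ in rule 1. Chebyshev's bound alone then gives (6) without the term $\pi(x/q)$. Choose the $x_i$ so that $\pi(x_i)\log x_i/x_i$ tends to $\ell=\liminf\pi(x)\log x/x$. Then $L(A,B)\le\ell/2+O(N^{-1/2})$.

So the statement that $L(A,B)>1/2$ always holds implies $\ell\ge1$. Apart from the elementary estimates of Chebyshev and Mertens, this lower bound is all that Section 3 uses of the prime number theorem. The one deep input of our proof is therefore itself a consequence of the theorem being proved.
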